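# Limit laws of entrance times for subshifts of linear complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine all limit laws of entrance times to cylinders in minimal subshifts of linear complexity. They are piecewise linear, and an arithmetic condition on breakpoints and slopes characterizes those that occur. The hypothesis is optimal: under any superlinear bound on the complexity, Toeplitz subshifts realize every possible law, with convergence in measure along the full sequence of cylinders. This extends a theorem of Durand and Maass and answers questions from their paper.*

## 1. Introduction.

### *1.1. Preliminaries and motivations.*

Let $(X,T)$ be a minimal Cantor system with an invariant probability measure $\mu$. For a nonempty clopen set $I$, let $N_I^{(1)}(x)<N_I^{(2)}(x)<\cdots$ be the positive times at which the orbit of $x$ visits $I$. Put
$$F_I^{(1)}(t)=\mu\{\mu(I)N_I^{(1)}\le t\},\qquad F_I^{(k)}(t)=\mu\{\mu(I)(N_I^{(k)}-N_I^{(k-1)})\le t\}\quad(k\ge2).$$
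A *limit law* is a limit of these functions, at continuity points, along sets $I_n$ with $\mu(I_n)\to0$.

In a subshift, a *cylinder of length $\ell$* is obtained by fixing $\ell$ consecutive coordinates. We write $I_n(x)$ for the cylinder given by $x_{-n}\cdots x_n$, and $p_X(m)$ for the number of words of length $m$. The complexity is *linear* if $p_X(m)=O(m)$. All our minimal subshifts are infinite.

Coelho and de Faria [CdF] found piecewise linear limit laws for circle homeomorphisms. For cylinders of stationary Bratteli diagrams, Durand and Maass [DM, Theorem 2.4] showed that the limits of $F^{(1)}$ are piecewise linear and those of $F^{(k)}$ are step functions. They also treated linearly recurrent and Sturmian subshifts. They asked whether this behaviour characterizes such low complexity systems, and which laws occur for Toeplitz subshifts of polynomial complexity.

For unrestricted sets, the possible limits of $F^{(1)}$ form the class $\mathcal F$ of nondecreasing concave functions on $[0,\infty)$ with $0\le F(t)\le\min(t,1)$ [L, KL]. Chaumoître and Kupsa [CK] obtained all of them along subsequences of cylinders in a rank one system. Grzegorek and Kupsa [GK] obtained the exponential law in a zero entropy process, almost everywhere and along the full sequence.

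The computation in [DM] rests on a bounded number of return times, and linear complexity does not bound the number of return words [DLR]. We prove the following results.

* In every minimal subshift of linear complexity, for every invariant measure and every sequence of cylinders, the limits of $F^{(1)}$ are piecewise linear and those of $F^{(k)}$ are step functions (Corollary 2.4).
* The limits of $F^{(1)}$ obtained in this way are exactly the admissible functions defined below. This is our main result (Theorem 3.3).
* Under any superlinear complexity bound, every $F\in\mathcal F$ occurs in a Toeplitz subshift (Theorem 4.2).
* Having only piecewise linear limit laws does not imply linear complexity (Proposition 4.3).

The use of Rauzy graphs to study frequencies under linear complexity goes back to Boshernitzan [B]. The same complexity threshold is known for strong mixing [C] and for boundedness of the number of word frequencies [BBS].

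### *1.2. Return laws and admissible functions.*

Put $\varepsilon=\mu(I)$. The *return law* $\nu_I$ is the distribution of $\varepsilon N_I^{(1)}$ under $\mu(\cdot\mid I)$. It has mean $1$. Since $\mu\{N_I^{(1)}=j\}=\mu(I\cap\{N_I^{(1)}\ge j\})$, we have
$$\Big|F_I^{(1)}(t)-\int\min(t,s)\,d\nu_I(s)\Big|\le\varepsilon .\tag{1}$$

Each $F\in\mathcal F$ is uniquely of the form $\int\min(t,s)\,d\nu(s)$, where $\nu=-F''$ is a measure on $(0,\infty)$ with mass and first moment at most $1$. Suppose $\mu(I_n)\to0$. By (1) and tightness, $F^{(1)}_{I_n}\to F$ if and only if $\nu_{I_n}\to\nu$ vaguely on $(0,\infty)$, and convergent subsequences always exist (compare [HLV]). We measure this convergence by $\rho(F,G)=\sup_{t\ge 0} e^{-t}|F(t)-G(t)|$.

We call $F\in\mathcal F$ *piecewise linear* if
$$F(t)=\sum_j a_j\min(t,t_j),\qquad a_j>0,\quad 0<t_1<t_2<\cdots,$$
where the sequence $(t_j)$ is finite, possibly empty, or tends to infinity. Thus $a_j$ is the drop in slope at the breakpoint $t_j$. Throughout, $\mathbb N$ contains $0$.

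**Definition.** A piecewise linear $F\in\mathcal F$ is *admissible* if there are an integer $d\ge 1$ and, for each breakpoint $t_j$, a set $P_j\subset\mathbb N^j$ such that:

(A1) $|P_j|\le d$, and $\sum_{i\le j}v_it_i\le d\,t_j$ for every $v\in P_j$;

(A2) each vector of $P_{j+1}$, with its last coordinate deleted, is an $\mathbb N$-linear combination of vectors of $P_j$;

(A3) $(a_1,\dots,a_j)$ is a nonnegative real combination of vectors of $P_j$.

One may view the $P_j$ as the levels of a Bratteli diagram of rank at most $d$, with incidence matrices given by (A2). A vector $v$ represents a tower containing $v_i$ returns of length $t_i$. If $F$ has finitely many breakpoints, it is admissible: take the standard bases.

### *1.3. Toeplitz subshifts.*

Given integers $L_k\ge3$, put $H_0=1$ and $H_{k+1}=L_kH_k$. Let $\Omega$ be the corresponding odometer with its Haar measure. The digits $\omega_k\in\{0,\dots,L_k-1\}$ of $\omega\in\Omega$ are independent and uniform.

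Take finite alphabets $A_k$ and maps $\sigma_k:A_{k+1}\to A_k^{L_k}$. Positions in a word are numbered from $0$. In our constructions, the relations
$$\alpha_k(\omega)=\sigma_k(\alpha_{k+1}(\omega))_{\omega_k}$$
determine $\alpha_k(\omega)\in A_k$ from finitely many of the digits $\omega_k,\omega_{k+1},\dots$, on an open set of full measure. For almost every $\omega$, the sequence $x(\omega)=(\alpha_0(\omega+j))_{j\in\mathbb Z}$ is then a regular Toeplitz sequence. These sequences generate the same minimal, uniquely ergodic subshift, and its measure is the image of Haar measure (see [JK]).

The words $B_k(a)=\sigma_0\cdots\sigma_{k-1}(a)$, $a\in A_k$, are called *$k$-blocks*. The sequence $x(\omega)$ is a concatenation of $k$-blocks, with the origin at position $\omega\bmod H_k$ of $B_k(\alpha_k(\omega))$. The letters indexing these blocks form the *level $k$ sequence*.

## 2. Limit laws for subshifts of linear complexity.

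For a clopen set $I$ of a minimal Cantor system, let $p_I(m)$ be the number of binary words $1_I(x)1_I(Tx)\cdots1_I(T^{m-1}x)$, $x\in X$. We work under the condition
$$p_I(m)\le Cm+C'/\mu(I)\qquad\text{for all }m\ge1.\tag{2}$$
The first lemma will handle the cylinders for which we do not verify (2).

**Lemma 2.1.** *If a cylinder of length $\ell$ has two distinct first return times $r<r'$, then $\ell<r+r'$.*

**Proof.** Suppose $\ell\ge r+r'$. The defining word has periods $r$ and $r'$, so it has period $g=\gcd(r,r')$ by the theorem of Fine and Wilf [FW]. Two consecutive occurrences at distance $r'$ overlap in at least $g$ letters, so their union has period $g$. This gives an occurrence strictly between them, a contradiction. ∎

**Lemma 2.2.** *Given $C,C'$, put $e=\lfloor C\rfloor+1$. There are constants $\Lambda\ge2$ and $K$ with the following property. If $I$ satisfies (2), then for every $k\ge0$ there is a set $\Pi_k$ of at most $2^e$ integer-valued measures on $J_k=(0,\Lambda^k)$ such that:*

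*(i) each has first moment at most $K\Lambda^k$;*

*(ii) the restriction to $J_k$ of each element of $\Pi_{k+1}$ is an $\mathbb N$-linear combination of elements of $\Pi_k$;*

*(iii) $\nu_I|_{J_k}$ is a combination of at most $e$ elements of $\Pi_k$, with coefficients in $[0,1]$.*

**Proof.** Choose an integer $\Lambda$ with $e(\Lambda-1)>C\Lambda+C'$. Put $\varepsilon=\mu(I)$ and $M_k=\Lambda^k\lceil1/\varepsilon\rceil$. There is $m_k\in[M_k,M_{k+1})$ with
$$p_I(m_k+1)-p_I(m_k)\le e-1.$$
Otherwise $p_I(M_{k+1})\ge e(\Lambda-1)M_k>CM_{k+1}+C'/\varepsilon$.

Let $\Gamma_k$ be the Rauzy graph of the binary itineraries. Its vertices are the words of length $m_k$, and each word of length $m_k+1$ is an edge from its prefix to its suffix. By minimality the graph is connected. Its cycle space therefore has dimension at most $e$, both over $\mathbb R$ and over $\mathbb F_2$. In particular, it has at most $2^e$ simple directed cycles. Each has length at most $p_I(m_k)\le K\Lambda^k/\varepsilon$, where $K=2C\Lambda+C'$.

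To an edge beginning with $10^{r-1}1$, where $\varepsilon r\in J_k$, assign the Dirac mass $\delta_{\varepsilon r}$. Assign $0$ to the other edges, and extend linearly to a map $\Phi_k$. Since $\varepsilon r\in J_k$ implies $r<m_k$, every such return is detected. Let $\Pi_k$ consist of the nonzero images of simple directed cycles.

A cycle $\gamma$ spells a periodic binary sequence, and $\Phi_k(\gamma)$ counts some of the gaps in one period. Its first moment is thus at most $\varepsilon|\gamma|$. This proves (i).

Taking prefixes sends a cycle of $\Gamma_{k+1}$ to a closed path of $\Gamma_k$ and preserves the number of gaps of each length in $J_k/\varepsilon$. A closed path is a sum of simple cycles. This proves (ii).

The $\mu$-frequencies of the edges form a nonnegative circulation, whose image under $\Phi_k$ is $\varepsilon\nu_I|_{J_k}$. This circulation is a nonnegative combination of simple cycles, and $e$ of them suffice by Carathéodory's theorem. A nonzero integer-valued measure has mass at least $1$, so its coefficient in $\nu_I|_{J_k}$ is at most $1$. This proves (iii). ∎

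**Theorem 2.3.** *Let $(I_n)$ be clopen sets satisfying (2) with fixed constants, with $\mu(I_n)\to0$.*

*(i) Every limit of $F^{(1)}_{I_n}$ is piecewise linear and admissible. Its coefficients $a_j$ span a $\mathbb Q$-vector space of dimension at most $\lfloor C\rfloor+1$.*

*(ii) For $k\ge2$, every limit of $F^{(k)}_{I_n}$ is a step function with finitely many jumps in each bounded interval.*

**Proof.** (i) Suppose $\nu_{I_n}\to\nu$ vaguely. Lemma 2.2 gives measures $\pi_{k,i}^n$ and coefficients $f_{k,i}^n$, indexed by $1\le i\le2^e$ after adding zero terms. The moment bound controls their mass on compact subsets of $J_k$. Along a diagonal subsequence, $\pi^n_{k,i}\to\pi_{k,i}$ vaguely on $J_k$ and $f^n_{k,i}\to f_{k,i}$. The measures $\pi_{k,i}$ are integer-valued, have first moment at most $K\Lambda^k$, and satisfy
$$\nu|_{J_k}=\sum_if_{k,i}\pi_{k,i},\tag{3}$$
with at most $e$ nonzero coefficients.

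If $f_{k,i}>0$, then $\pi_{k,i}$ has mass at most $1/f_{k,i}$, so it has finite support. Hence $\nu$ has finite support in every $(0,\Lambda^k)$, and the limit law is piecewise linear. By (3), any finitely many $a_j$ are integer combinations of $e$ real numbers. This gives the dimension bound.

Property (ii) of Lemma 2.2 passes to the limit. Indeed, write
$$\pi^n_{k+1,l}|_{J_k}=\sum_ic_i^n\pi^n_{k,i},\qquad c_i^n\in\mathbb N.$$
If $\pi_{k,i}\ne0$, then $c_i^n$ is bounded, hence constant along a subsequence. If $\pi_{k,i}=0$, then by integrality $\pi^n_{k,i}$ eventually vanishes on each compact set, so this term contributes nothing.

Let $k(j)\ge0$ be least with $t_j<\Lambda^{k(j)}$, and put
$$P_j=\{(\pi_{k(j),i}\{t_1\},\dots,\pi_{k(j),i}\{t_j\}):1\le i\le2^e\}.$$
Since $\Lambda^{k(j)}\le\max(\Lambda,1/t_1)\,t_j$, (A1) holds for some $d$. We have just proved (A2), and (3) gives (A3).

(ii) Pass to a subsequence along which $\nu_{I_n}\to\nu$. By (i), there is $\eta>0$ with $\nu((0,\eta])=0$. Write $\varepsilon=\mu(I_n)$. Let $N^{(0)}\le0$ be the last nonpositive visit time to $I_n$, and put $R_i=N^{(i)}-N^{(i-1)}$. Then
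$$\mu\{\varepsilon R_1<\eta\}=\int_{(0,\eta)}s\,d\nu_{I_n}(s)\longrightarrow0 .$$

Fix $s>0$, and consider a point with $\varepsilon R_1\ge\eta$ and $\varepsilon R_k\le s$. Let $i<k$ be the largest index with $\varepsilon R_i\ge\eta$. Put $h=\lceil\eta/\varepsilon\rceil$ and $m=\lceil(k\eta+s)/\varepsilon\rceil+1$. Let $w$ be the itinerary of length $m$ starting at time $N^{(i)}$. Then $R_k$ is one of the first $k$ gaps of $w$.

The word $w$ begins with $1$ and is preceded by $0^{h-1}$. As $w$ and $b\in[0,h)$ vary, the words $0^bw$ extend to pairwise distinct words of length $m+h$. So there are at most $p_{I_n}(m+h)/h$ choices of $w$, which is bounded in $n$ by (2).

Up to a vanishing mass, the law of $\varepsilon R_k$ on $[0,s]$ is therefore carried by a bounded number of points. Every limit has finite support in $[0,s)$. ∎

**Corollary 2.4.** *Let $X$ be a minimal subshift with $C_0=\limsup p_X(m)/m<\infty$, and let $\mu$ be any invariant probability measure. For any cylinders $I_n$ whose lengths tend to infinity, the conclusions of Theorem 2.3 hold with $C_0$ in place of $C$. Moreover,*
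$$t_1+\cdots+t_j\le4C_0\,t_j\qquad\text{for every }j.$$
*In particular, an infinite sequence of breakpoints grows at least exponentially.*

**Proof.** Let $\ell_n$ be the lengths and $\varepsilon_n=\mu(I_n)$. Since $X$ has no periodic points, $\varepsilon_n\to0$. We may assume that $\ell_n\varepsilon_n$ is bounded or tends to infinity.

In the first case, choose $C_0<C<\lfloor C_0\rfloor+1$. For large $n$ we have $p_{I_n}(m)\le p_X(m+\ell_n)\le C(m+\ell_n)$, which gives (2). In the second case, Lemma 2.1 shows that, for each $s$, there is eventually at most one return time below $s/\varepsilon_n$. The limits then have at most one breakpoint or jump, and the conclusions are immediate.

The inequality is trivial for $j=1$, as $C_0\ge1$. For $j\ge2$, take $s>t_j$ and $R=\lfloor s/\varepsilon_n\rfloor$. Lemma 2.1 gives $\ell_n<2R$ for large $n$. If the gap containing the origin has length at most $R$, the itinerary on $(-R,R]$ determines that length and the position of the origin in the gap. Thus the distinct return times not exceeding $R$ have sum at most $p_{I_n}(2R)\le p_X(4R)$. Multiply by $\varepsilon_n$, let $n\to\infty$, and then let $s\downarrow t_j$. ∎

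**Example 1 (Bratteli cylinders).** Consider a properly ordered Bratteli diagram with positive incidence matrices and at most $E$ edges per level. This includes the stationary and linearly recurrent diagrams of [DM]. The least and greatest tower heights satisfy $h^+_{n-1}\le h_n^-\le h_n^+\le Eh_{n-1}^+$.

Let $I$ be a cylinder of level $n$, so that $\mu(I)\le1/h_n^-$. Take the least $n'\ge n$ with $h^-_{n'}\ge m$. An itinerary of length $m$ is determined by two towers of level $n'$ and a floor of the first. Hence
$$p_I(m)\le E^2h^+_{n'}\le E^4m+E^3/\mu(I).$$
The normalized return times are at most $2h_{n+1}^+/h_n^-\le 2E^2$. Theorem 2.3 thus recovers the fact that these limit laws have finitely many pieces.

## 3. Realization of admissible laws.

An admissible function prescribes how often each return time occurs. We must arrange the returns in an order whose complexity constant does not depend on the number of return times.

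**Lemma 3.1.** *For every $d$ there is $K_d$ with the following property. Let $2\le g_1<\dots<g_J$ be integers. Let $P_j\subset\mathbb N^j$, $1\le j\le J$, satisfy (A2), with $|P_j|\le d$ and $\sum_i v_ig_i\le2dg_j$ for $v\in P_j$. If $u$ is an $\mathbb N$-linear combination of vectors of $P_J$, then some concatenation $W$ of the words $G_j=10^{g_j-1}$ uses each $G_j$ exactly $u_j$ times and has at most $K_dm$ factors of each length $m\ge1$.*

**Proof.** For a concatenation $b$ of the $G_j$, let $[b]$ be its vector of multiplicities. Shorter vectors are completed by zeros.

*Construction.* We build lists $\mathcal B_0=\emptyset,\mathcal B_1,\dots,\mathcal B_J$. The list $\mathcal B_j$ will have at most $d$ nonempty words, each of length at most $2dg_j$. Every $v\in P_j$ will be an $\mathbb N$-linear combination of their vectors.

Append $G_j$ to $\mathcal B_{j-1}$. By (A2), all requirements hold unless the list now has $d+1$ words. In that case we perform the following *merge*.

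Order the words $b_1,\dots,b_{d+1}$ by nondecreasing length. For each nonzero $v\in P_j$, fix an expression $v=\sum_i c_i(v)[b_i]$, and let $\tau(v)$ be the largest $i$ with $c_i(v)>0$. The function
$$h(i)=i-\#\{v:\tau(v)\le i\}$$
satisfies $h(0)=0$ and $h(d+1)\ge1$, and it increases by at most $1$ at each step. Let $i_0\le d$ be its last zero. Then $h>0$ after $i_0$, so
$$\#\{v:i_0<\tau(v)\le i\}<i-i_0\qquad(i_0<i\le d+1).\tag{4}$$
Remove $b_{i_0+1},\dots,b_{d+1}$. For each $v$ with $\tau(v)>i_0$, insert
$$b(v)=b_{i_0+1}^{c_{i_0+1}(v)}\cdots b_{d+1}^{c_{d+1}(v)} .$$
By (4), the new list has at most $d$ words. It still generates $P_j$, and $|b_{\tau(v)}|\le|b(v)|\le2dg_j$. This defines $\mathcal B_j$.

Finally, let $W$ be a product of at most $d$ powers of words of $\mathcal B_J$, with $[W]=u$.

*Counting factors.* Fix $m$. Call a word *short* if its length is less than $m$, and *long* otherwise. Let $j_0$ be the number of short words $G_j$. From now on we consider only $\mathcal B_{j_0}$ and the later steps.

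Call a merge *critical* if it removes a short word. Suppose there are $i$ short words just before a critical merge, so that $i>i_0$. A new word $b(v)$ can be short only if $\tau(v)\le i$. By (4), the number of short words strictly decreases. Noncritical merges and the insertions of $G_j$, $j>j_0$, leave this number unchanged. Hence there are at most $d$ critical merges, and they create at most $d^2$ words.

A word created by a noncritical merge inherits its prefix and suffix of length $m$ from earlier long words. The long words in all the lists therefore have at most $D=d+d^2+2$ different prefixes of length $m$, and at most $D$ such suffixes.

For a factor of $W$ of length $m$, consider the earliest word of the construction that contains it. There are four cases.

* The word belongs to $\mathcal B_{j_0}$. Since $g_{j_0}<m$, this gives at most $2d^2m$ factors.
* The word is a long $G_j$. This gives at most two factors.
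* The word comes from a noncritical merge. The factor then lies in one of the $D$ suffixes followed by one of the $D$ prefixes. This gives at most $D^2m$ factors.
* The word is $W$ or comes from a critical merge. It is a product of at most $d+1$ powers. The factor either crosses a junction between two powers, or lies in one power and crosses a junction between two copies of its base. It is determined by that junction or power and an offset. This gives at most $(d^2+1)(2d+1)m$ factors.

Adding these bounds proves the lemma. ∎

Call a binary word *marked* if it begins with $0110$, ends with $0$, and contains $11$ only once. Given marked words $z_k$, apply Section 1.3 with $A_k=\{0,1\}$ and $\sigma_k(a)=z_ka$. We call the last position of $z_ka$ a *hole*. The letter $\alpha_k(\omega)$ is determined by the digits up to the first $l\ge k$ with $\omega_l\ne L_l-1$. The blocks have the form $B_k(a)=U_ka$, where $U_k$ does not depend on $a$.

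**Lemma 3.2.** *(i) The word $U_k$ occurs only at the beginnings of $k$-blocks. In particular, the subshift is infinite.*

*(ii) If every $z_k$ has at most $Km$ factors of each length $m$, then $p_X(n)\le3(K+4)n$ for all $n\ge 1$.*

**Proof.** (i) This is clear for $k=0$. The word $U_{k+1}$ begins with $U_k$. By induction, each of its occurrences begins at a $k$-block and spells $z_k$ in the level $k$ sequence. In that sequence, $11$ determines the position modulo $L_k$.

(ii) Let $H_k\le n\le H_{k+1}$ and $m=\lceil n/H_k\rceil+1$. A word of length $n$ is determined by one of $H_k$ offsets and a level $k$ word of length $m\le L_k+1$. The latter is either a factor of $z_k$, or is determined by the position of its first hole and the values of at most two holes. Thus $p_X(n)\le H_k(K+4)m\le3(K+4)n$. ∎

**Theorem 3.3.** *For $F\in\mathcal F$, the following are equivalent.*

*(a) $F=\lim F^{(1)}_{I_n}$ for some minimal subshift of linear complexity, some invariant probability measure, and some cylinders $I_n$ whose lengths tend to infinity.*

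*(b) $F$ is piecewise linear and admissible.*

*(c) There is a uniquely ergodic binary Toeplitz subshift of linear complexity in which, for almost every $x$, a subsequence of $(F^{(1)}_{I_n(x)})$ converges to $F$.*

**Proof.** Clearly (c) implies (a), and (a) implies (b) by Corollary 2.4. Assume (b).

Fix a finite truncation $F_J(t)=\sum_{j\le J}a_j\min(t,t_j)$, and write $(a_1,\dots,a_J)=\sum_{v\in P_J}f_vv$ with $f_v\ge0$. For a large integer $M$, put
$$g_j=\lceil Mt_j\rceil,\qquad u=\sum_{v\in P_J}\lfloor Mf_v\rfloor v .$$
Then $2\le g_1<\dots<g_J$ and $Mt_j\le g_j\le2Mt_j$. So Lemma 3.1 applies and gives a word $W$. If $F=0$, take $J=0$ and $W$ empty.

We have $u_j/M\to a_j$ and $\sum_j u_j\le M$. Define the marked word
$$z=0110\;W\;(10)^{M-\sum_j u_j}\;0^{\lfloor M^2(1-\sum_{j\le J}a_jt_j)\rfloor}.\tag{5}$$
It has at most $Km$ factors of length $m$, where $K$ depends only on $d$.

As $M\to\infty$, we have $|z|\sim M^2$, and $z$ contains $M+2$ ones. In any concatenation of $z0$ and $z1$, the ones therefore have density asymptotic to $1/M$. Apart from $O(1)$ gaps, each period contains $u_j$ gaps of length $g_j$ for every $j$, and otherwise only gaps of length $2$. Hence the return law of the letter $1$ tends vaguely on $(0,\infty)$ to $\sum_{j\le J}a_j\delta_{t_j}$. This is uniform in the way the holes are filled.

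Let $F_J$ approach $F$, and take $M$ large enough at each stage. This gives a sequence of words (5), all with the same $K$, whose return laws tend to $-F''$. Use them successively as the $z_k$, repeating each often enough that $\sum_k1/L_{2k}=\infty$.

By Lemma 3.2(ii), the resulting subshift has linear complexity. By Lemma 3.2(i), the cylinder $[U_k1]$ has the same return law as the letter $1$ at level $k$. Thus $F^{(1)}_{[U_k1]}\to F$.

Consider the events
$$E_k=\{\omega:\omega_k=1,\ \omega_{k-1}\ge L_{k-1}/2\}.$$
The event $E_k$ has probability at least $1/(3L_k)$, and those with even index are independent. By the Borel–Cantelli lemma, almost every $\omega$ belongs to infinitely many of them.

On $E_k$, the origin lies at a position $n\in[H_k/2,H_k)$ of a block $U_k1$. The word on $[-n,n]$ is then a prefix of $U_k1U_k$ that contains $U_k1$. Every occurrence of $U_k1$ is followed by $U_k$. Hence $I_n(x(\omega))=T^n[U_k1]$, which proves (c). ∎

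**Example 2 (Infinitely many pieces).** Put $t_j=2^j$ for $j\ge1$. Divide the indices into groups $S_i=\{j:i^2\le j<(i+1)^2\}$, $i\ge1$, and put $a_j=2^{-(i+2)^2}$ on $S_i$. Then $\sum a_j\le\sum a_jt_j<1$.

For $j\in S_i$, let $P_j$ consist of three vectors: the indicator of $S_i\cap[1,j]$, the indicator of $S_{i-1}$ (with $S_0=\emptyset$), and the restriction $w_i$ of $2^{i^2}(a_l)_l$ to $S_1\cup\dots\cup S_{i-2}$. These are integer vectors with $\sum_l v_lt_l\le2t_j$. Condition (A3) is clear, and (A2) follows from $w_{i+1}=2^{2i+1}w_i+1_{S_{i-1}}$.

So linear complexity allows infinitely many breakpoints, and their growth need not be faster than exponential.

**Example 3 (An excluded law).** The function $F(t)=\sum_{j\ge1}4^{-j}\min(t,2^j)$ belongs to $\mathcal F$. It has the same breakpoints as Example 2 and rational coefficients, but it is not admissible.

Suppose it were, and write $(a_1,\dots,a_J)=\sum_{v\in P_J}f_vv$. For each $0\le i<J$, some $v$ satisfies $a_{J-i}/d\le f_vv_{J-i}\le a_{J-i}$. By (A1), $1\le v_{J-i}\le d2^i$. Hence
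$$4^Jf_v\in[2^i/d^2,\,4^i].$$
For large $J$, more than $d$ of these intervals are pairwise disjoint. This contradicts $|P_J|\le d$.

## 4. Limit laws beyond linear complexity.

For a nonempty $S\subset\mathbb Z/L\mathbb Z$, put $F_S(t)=|S|^{-1}\sum_g\min(t,g|S|/L)$, where $g$ runs over the $|S|$ cyclic gaps of $S$.

**Lemma 4.1.** *For $F\in\mathcal F$ and $\eta>0$, there are $L\ge1/\eta$ and a colouring of $\mathbb Z/L\mathbb Z$ in which every colour class $S$ satisfies $\rho(F_S,F)<\eta$.*

**Proof.** Truncating and discretizing $-F''$ shows that functions with finitely many pieces are dense in $\mathcal F$. The periodic sequences $(z0)^\infty$, with $z$ as in (5), therefore give a set $S=\{s_0<\dots<s_{q-1}\}\subset\mathbb Z/P\mathbb Z$ with $\rho(F_S,F)<\eta/2$ and $q/P<\eta/2$.

Put $L=qP$. The sets
$$\{q(s_i+c)+i:0\le i<q\},\qquad c\in\mathbb Z/P\mathbb Z,$$
partition $\mathbb Z/L\mathbb Z$. Their normalized gaps differ from the corresponding normalized gaps of $S$ by at most $q/P$. ∎

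**Theorem 4.2.** *Suppose $\varphi(m)/m\to\infty$.*

*(i) For every $F\in\mathcal F$, there is a uniquely ergodic Toeplitz subshift with $p_X(m)\le\varphi(m)$ for all large $m$, such that $\rho(F^{(1)}_{I_n(x)},F)\to0$ in measure as $n\to\infty$.*

*(ii) There is a single uniquely ergodic Toeplitz subshift with this complexity bound in which every $F\in\mathcal F$ is the almost everywhere limit of $F^{(1)}_{I_n(x)}$ along a subsequence independent of $x$.*

**Proof.** Let $(F^r)_{r\ge2}$ be a sequence in $\mathcal F$. For (i), take it constant and equal to $F$. For (ii), let it contain each member of a countable dense set infinitely often.

*Parameters.* Choose nondecreasing integers $Q_k\to\infty$ with $Q_0=12$ and $Q_{k+1}\le2Q_k$. Make them grow so slowly that $Q_k^5\le\varphi(m)/m$ for all large $k$ and all $m>2^{k-1}$.

Next choose $3\le L_k\le Q_k/4$ and colourings $\chi_k:\mathbb Z/L_k\mathbb Z\to\{0,\dots,L_k-1\}$. Start with $L_k=3$ and constant colourings. Then use successively the colourings given by Lemma 4.1 for $(F^r,2^{-r})$. Keep each for at least two levels, and until $Q_k$ is large enough for the next one.

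*Substitutions.* Put $Y_k=\{0,\dots,Q_k-1\}$ and $A_k=\{0,\dots,L_k-1\}\times Y_k$. Since $|A_{k+1}|\le Q_k^2$, there is an injection $a\mapsto(y_0(a),y_1(a))$ from $A_{k+1}$ into $Y_k^2$. For $a=(j,y)\in A_{k+1}$ and $2\le i<L_k$, put $y_i(a)=\chi_{k+1}(j)\in Y_k$. Define
$$\sigma_k(a)=(0,y_0(a))\,(1,y_1(a))\cdots(L_k-1,y_{L_k-1}(a)).$$
If $\omega_k\ge2$, then $\alpha_k(\omega)=(\omega_k,\chi_{k+1}(\omega_{k+1}))$. So Section 1.3 applies.

Each $\sigma_k$ is injective, and every letter records its position in the image. By induction, any occurrence of $B_k(a)$ is a $k$-block of the decomposition and has letter $a$.

For $H_{k-1}<m\le H_k$ and $k$ large,
$$p_X(m)\le|A_k|^2H_k\le Q_k^5m\le\varphi(m).$$

*Cylinders.* The *head* of a $(k+1)$-block consists of its first two $k$-blocks. Given $n\ge1$, choose $k$ with $2H_k\le2n+1<2H_{k+1}$. Call $\omega$ *good* if the window $[-n,n]$ meets no head of a $(k+2)$-block, and neither endpoint lies in a head of a $(k+1)$-block. The other points have measure at most
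$$4/L_k+4/L_{k+1}.\tag{6}$$

Let $\omega$ be good. If the window meets no head of a $(k+1)$-block, put $l=k+1$; the window contains a whole $k$-block. Otherwise put $l=k+2$; the window then contains the whole head of a $(k+1)$-block, which determines the position and letter of that block.

In both cases the window lies in one $l$-block, outside its head. The word in the window determines the position and letter of one of its $(l-1)$-blocks outside the head. It therefore determines $\omega\bmod H_l$ and $\chi_l(\omega_l)$. Conversely, these two data determine the whole $l$-block outside its head. Thus, up to a null set, $I_n(x(\omega))$ corresponds to
$$\{\omega':\ \omega'\equiv\omega\ (\mathrm{mod}\ H_l),\ \ \chi_l(\omega'_l)=\chi_l(\omega_l)\}.$$
By (1), its entrance law is within $1/H_l$ of $F_S$, where $S$ is a colour class of $\chi_l$. Since (6) tends to zero, this proves (i).

For (ii), choose $k$ so that levels $k,k+1,k+2$ all carry the $r$-th colouring, which we arrange by keeping each colouring for at least three levels. Put $n_r=H_k$. The bounds (6) are then at most $8\cdot2^{-r}$, so they are summable. Hence $\rho(F^{(1)}_{I_{n_r}(x)},F^r)\to0$ almost everywhere, which proves (ii). ∎

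We finish by showing that the converse of piecewise linearity fails.

**Proposition 4.3.** *There is a uniquely ergodic Toeplitz subshift with $\limsup p_X(m)/m=\infty$ in which every limit of $F^{(1)}$ along cylinders has finitely many linear pieces.*

**Proof.** Use the marked words
$$z_k=0110\prod_{i=1}^k(10^i)^{M_i},\qquad M_i=(k+2)^{3(k+1-i)}.$$
These powers supply at least $k^2/2$ level $k$ words of length $2k+2$. By Lemma 3.2(i), $p_X((2k+2)H_k)\ge k^2H_k/2$. So the complexity is not linear.

A level $k$ word containing $11$ determines its position modulo $L_k$. It therefore has the same return law as the shorter level $k+1$ word formed by its holes. Iterating, we reduce any cylinder to a level $k$ word $u$ without $11$, and $k\to\infty$ with the length of the cylinder. It suffices to show that the return law of $u$ is carried by $O(1)$ points up to mass $o(1)$, uniformly in $u$.

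This is clear if $u$ is empty. Otherwise, note that $u$ can cover a hole in at most three positions, since it must end within two letters after the hole.

Suppose first that $u=0^a$ or $u=0^a10^b$, with exponents at most $k$. Let $i$ be the maximum of $1$ and these exponents. In the $i$-th power, $u$ has $M_i-O(1)$ consecutive occurrences at distance $i+1$. Its other occurrences in a period number at most $(k+1)\sum_{i'>i}M_{i'}+O(k)=o(M_i)$. So the return time is $i+1$ with probability $1-o(1)$.

In all other cases, $u$ contains two ones or the word $0^{k+1}$, which does not occur in $z_k$. The successive distances between ones in $z_k$ are nondecreasing. Hence the occurrences of $u$ inside $z_k$ form an arithmetic progression, possibly empty, together with $O(1)$ positions. If there is such an occurrence, $u$ occurs in every period and has $O(1)$ return times.

If there is none, every occurrence covers a hole. The return times then have the form $L_kr+c$, where $|c|\le2$ and $r$ is $0$, $1$, or a return time of a fixed letter at level $k+1$. By the first case, the latter equals $2$ with probability $1-o(1)$. ∎

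## 5. Final comments and questions.

Corollary 2.4 and Theorem 4.2 locate the threshold exactly. Suppose $\varphi(m)/m$ is positive and nondecreasing. Then the bound $p_X=O(\varphi)$ forces all limit laws of entrance times to cylinders to be piecewise linear if and only if $\varphi(m)=O(m)$. In particular, Toeplitz subshifts of polynomial complexity realize the whole class $\mathcal F$, which answers the last question of [DM]. By Proposition 4.3, piecewise linearity is a consequence of linear complexity but does not characterize it.

Two refinements are not settled here. Theorem 3.3 allows the complexity constant to depend on the law, and one may ask which admissible laws occur for a prescribed value of $\limsup p_X(m)/m$. Also, the full-sequence convergence in Theorem 4.2(i) is in measure. We do not know whether it can be made almost sure under every superlinear bound.
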